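\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\rt}{\langle\rightarrow\rangle}
\newcommand{\up}{\langle\uparrow\rangle}
\newcommand{\All}{\mathrm{All}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\op}{{\triangleleft}}
\newcommand{\cl}{{\triangleright}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cone}{B\bar BD\bar DL\bar L}
\newcommand{\abl}{AB\bar BL\bar L}

\title{The Halpern--Shoham Interval Temporal Logic over the Real Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

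\begin{abstract}
Halpern and Shoham showed that validity in their modal logic of time intervals, interpreted over the real line, is $\Pi^1_1$-hard and belongs to $\Pi^2_1$. We close this gap. The problem is $\Pi^2_1$-complete, even when only the operators ``begins'' and ``ends'' are allowed, and there is a formula which is satisfiable if and only if the continuum hypothesis holds. We also complete the classification of the fragments of the logic over the real line with respect to decidability. Of the $4096$ sets of operators exactly $148$ give a decidable logic, and all these logics are in \textsc{ExpSpace}. The main step is a \textsc{PSpace} algorithm for the logic of ``begins'', ``during'', ``later'' and their inverses.
\end{abstract}

\section{Introduction}

Many statements about time, such as ``the train slowed down'', are true of periods rather than of instants. Interval temporal logics are designed for such statements. The best known of them is the logic HS of Halpern and Shoham \cite{HS91}, which was introduced in order to describe continuous change.

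A formula of HS is evaluated at an interval of a linear order, and there is a modal operator for each of Allen's relations \cite{Al83} between two distinct intervals. These are $A$ (``meets''), $B$ (``begins''), $E$ (``ends''), $D$ (``during''), $L$ (``later''), $O$ (``overlaps'') and their inverses $\bar A,\bar B,\bar E,\bar D,\bar L,\bar O$. A \emph{fragment} is given by a set of operators.

Halpern and Shoham proved that validity is r.e.-complete over the rationals and $\Pi^1_1$-complete over the natural numbers. Over the reals their bounds do not match: the problem is $\Pi^1_1$-hard, and it belongs to $\Pi^2_1$, the universal level of third-order arithmetic. The whole analytical hierarchy lies in between. They left open both this gap and the question of which fragments are decidable.

The second question has driven most of the later research. On the negative side, Lodaya \cite{Lo00} proved that $BE$ is undecidable. Marcinkowski and Michaliszyn \cite{MM10} showed that over discrete orders $D$ alone is undecidable. Bresolin et al.\ \cite{BDG14} proved undecidability of $O$, of $AD$ and of their variants with inverses, under weak assumptions on the order. The fragment $A\bar AB\bar B$ is undecidable over the reals \cite{MPS10}.

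On the positive side, $\abl$ \cite{BMS11}, $\cone$ \cite{MPS15} and even $A\bar AB\bar B$ \cite{MPS14} are decidable over the rationals. The classification is now complete for finite orders \cite{BDM12}, for the natural numbers and the integers \cite{BDM14}, and for the rationals \cite{BDM19}. Decidability over the rationals does not transfer to the reals: already $B\bar B$ contains Prior's tense logic, and so can detect gaps in the order. Over the reals, $A\bar A$ is decidable \cite{MS12}, and so are the logics of subintervals and superintervals, by the work of Hirsch, Reynolds and McLean on two-dimensional spacetime \cite{HR18,HM18}.

Among the standard flows of time this leaves the real line, for which, as far as we know, both questions have remained open. In this paper we answer both.

\subsection{Main theorems}

\begin{theorem}\label{hard}
Validity over $\R$ is $\Pi^2_1$-complete for HS, and already for each of the fragments $BE$, $B\bar E$, $\bar BE$ and $\bar B\bar E$. Each of these fragments contains a formula which is satisfiable over $\R$ if and only if the continuum hypothesis holds.
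\end{theorem}

The last equivalence is proved in ZFC. So the set of valid formulae of this propositional logic can be changed by forcing, which cannot happen over $\N$ or $\Q$. The same proof gives $\Pi^2_1$-completeness for the modal logic of the product frame $(\R,<)\times(\R,<)$ and for Venema's compass logic \cite{Ve90} of the real plane. These logics were known to be undecidable \cite{MR99,RZ01}.

\begin{theorem}\label{easy}
Satisfiability over $\R$ is in \textsc{PSpace} for $\cone$, and in \textsc{ExpSpace} for $\abl$.
\end{theorem}

\begin{theorem}\label{all}
Satisfiability over $\R$ is decidable for a fragment of HS if and only if its set of operators is contained in one of
\[
\cone,\qquad E\bar ED\bar DL\bar L,\qquad \abl,\qquad \bar AE\bar EL\bar L,\qquad A\bar AL\bar L .
\]
Every decidable fragment is in \textsc{ExpSpace}.
\end{theorem}

\section{Preliminaries}

\noindent{\bf Semantics.} An \emph{interval} is a pair $[x,y]$ of reals with $x<y$. A \emph{model} labels every interval with an arbitrary set of propositional variables. Formulae are built from variables by Boolean connectives and operators $\dia X$. The formula $\dia X\varphi$ holds at $[x,y]$ if $\varphi$ holds at some $[x',y']$ related to it as follows:
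\[
\begin{array}{lll}
A:\ y=x' & B:\ x=x',\ y'<y & E:\ x<x',\ y'=y\\
L:\ y<x'\qquad & D:\ x<x',\ y'<y\qquad & O:\ x<x'<y<y'.
\end{array}
\]
The operator $\dia{\bar X}$ uses the inverse relation, and $[X]$ stands for $\neg\dia X\neg$. A formula is \emph{satisfiable} if it holds at some interval, called \emph{initial}, of some model. It is \emph{valid} if its negation is not satisfiable.

As in the classifications quoted above, we exclude intervals $[x,x]$. Halpern and Shoham allow them. Their problem is $\Pi^2_1$-complete by Theorem \ref{hard} as well, because a formula of $BE$ can be relativized to the intervals satisfying $\dia B\top$.

Reversing the order of $\R$ exchanges $A$ with $\bar A$, $B$ with $E$, $\bar B$ with $\bar E$, $L$ with $\bar L$ and $O$ with $\bar O$. So a fragment and its \emph{mirror image} have the same complexity.

\medskip
\noindent{\bf Third-order arithmetic.} A set of natural numbers is $\Sigma^2_1$ if it has the form $\{n:\exists\mathcal X\subseteq\mathcal P(\N)\ \chi(n,\mathcal X)\}$, where $\chi$ is a formula of second-order arithmetic with an additional predicate $\mathcal X$. Complements of such sets are $\Pi^2_1$. Completeness refers to many-one reductions.

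\medskip
\noindent{\bf Until and Since.} The formula ``$Q$ until $P$'' holds at a point $t$ if there is $t'>t$ with $t'\in P$ and $(t,t')\subseteq Q$. ``Since'' is its mirror image. We use two results. By Kamp's theorem \cite{Ka68}, every first-order formula with one free variable, in the language of $<$ and unary predicates, is effectively equivalent over $\R$ to a formula built with Until and Since. By Reynolds' theorem \cite{Re10}, satisfiability of such temporal formulae over $\R$ is in \textsc{PSpace}.

\section{Proof of Theorem \ref{hard}}

A model can be coded by a subset of $\mathcal P(\N)$, and truth in it is expressed by quantifying over reals. So satisfiability is $\Sigma^2_1$. For the lower bound we start from the following standard fact. Call a first-order sentence with the symbol $\subseteq$ and any further relation symbols \emph{realizable} if it is true in some expansion of $(\mathcal P(\N),\subseteq)$.

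\begin{lemma}\label{real}
Realizability is $\Sigma^2_1$-hard. There is a sentence which is realizable if and only if the continuum hypothesis holds.
\end{lemma}

\begin{proof}
Singletons are definable. A sentence can say that two ternary relations make the singletons a model of Peano's axioms, with induction for every element of the domain. This model is standard and the domain is its full power set. One more unary predicate serves as $\mathcal X$.

For the second claim, say that $\prec$ is a linear order and that, for each $z$, the relation $R(z,\cdot,\cdot)$ is a function on the singletons whose range contains all $z'\prec z$. A set admits a linear order in which each element has countably many predecessors if and only if its size is at most $\aleph_1$.
\end{proof}

Given a sentence $\theta$, we will compute a formula which is satisfiable if and only if $\theta$ is realizable. The difficulty is that $\theta$ speaks about tuples, while our formulae see two points at a time. We will code tuples by single points of a Cantor set. The maps which extract coordinates are continuous, so they are determined by a countable amount of data. These data will be supplied by finite words written in the gaps of the Cantor set.

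\subsection{Pictures}

Following \cite{Ve90}, we view intervals as points of the plane. A \emph{picture} is a labeling of $\R\times\R$ with sets of variables. The \emph{cell} $(x,y)$ lies in \emph{column} $x$ and \emph{row} $y$. Picture formulae use two operators: $\rt$, meaning ``somewhere strictly to the right in this row'', and $\up$, meaning ``somewhere strictly higher in this column''. Their duals are $[\rightarrow]$ and $[\uparrow]$. A \emph{constraint} has one of the forms $\All(\varphi)$, $\Col(\varphi)$, $\Row(\varphi)$. They say that $\varphi$ holds in every cell, somewhere in every column, and somewhere in every row, respectively.

\begin{lemma}\label{pic}
Let $X\in\{E,\bar E\}$ and $Y\in\{B,\bar B\}$. From a finite set of constraints one can compute a formula with the operators $X,Y$ which is satisfiable if and only if some picture satisfies the constraints.
\end{lemma}

\begin{proof}
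Let $[a,b]$ be the initial interval. We choose open intervals $I,J$ of reals and a formula $g$.

For $\bar B\bar E$, let $I=(-\infty,a)$, $J=(b,\infty)$ and $g=\top$. For $Y=B$, take a new variable $u$ and start with the conjunct $\dia Bu\wedge\chi\wedge[B]\chi$, where
\[
\chi=(u\Rightarrow[B]\neg u)\wedge(u\Rightarrow[X]u)\wedge(\neg u\Rightarrow[X]\neg u).
\]
It says that for some $c\in(a,b)$ the variable $u$ marks exactly those reachable intervals which end at $c$. Let $g=\dia Bu$ and $J=(c,b)$. Let $I=(a,c)$ if $X=E$, and $I=(-\infty,a)$ if $X=\bar E$. The remaining fragment $\bar BE$ is the mirror image of $B\bar E$.

Order $I$ away from $a$ and $J$ away from $b$. Both are then isomorphic to $\R$. Translate $\rt\varphi$ as $\dia X(g\wedge\varphi)$ and $\up\varphi$ as $\dia Y(g\wedge\varphi)$. At $[x,y]$, with $x\in I\cup\{a\}$ and $y\in J\cup\{b\}$, the first moves $x$ forward within $I$, and the second moves $y$ forward within $J$. So at $[a,b]$ the formulae $[\rightarrow][\uparrow]\varphi$, $[\rightarrow]\up\varphi$ and $[\uparrow]\rt\varphi$ express $\All(\varphi)$, $\Col(\varphi)$ and $\Row(\varphi)$ in the picture $I\times J$.
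\end{proof}

\subsection{Encoding first-order conditions}

The constraint $\All(f\Rightarrow\neg\rt f\wedge\neg\up f)$ says that the cells labeled with $f$ form the graph $\{(x,f(x))\}$ of a partial injection. The constraint $\All(\neg(\rt f\wedge\up f))$ then says that this injection is increasing. We impose both on a variable $\delta$, together with $\Col(\delta)$ and $\Row(\delta)$. Then $\delta$ is an automorphism of $(\R,<)$. After renaming the rows it is the diagonal, and from now on we consider only such pictures.

A property of pictures can be \emph{enforced} if there is a finite set of constraints, possibly with new variables, such that a picture has the property exactly when its labeling can be extended to satisfy them. All our constructions of constraints will be effective.

A set $P\subseteq\R$ is represented by two variables: $P^x$ holds in the columns from $P$, and $P^y$ in the rows from $P$. To enforce this, we require in all cells that $P^x\Rightarrow[\uparrow]P^x$ and $\neg P^x\Rightarrow[\uparrow]\neg P^x$, the same for $P^y$ and $[\rightarrow]$, and $\delta\Rightarrow(P^x\Leftrightarrow P^y)$.

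\begin{lemma}\label{fo}
The following can be enforced:
\begin{enumerate}[(i)]
\item that $P$ is the set of columns (or rows) in which a given picture formula $\varphi$ holds somewhere;
\item any first-order sentence about $(\R,<)$ and the represented sets.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) use $\All(\varphi\Rightarrow P^x)$ and $\Col(P^x\Rightarrow\varphi)$, and similarly for rows.

For (ii), by Kamp's theorem it suffices to define Until and Since. The formula $\beta=\up\delta\wedge[\uparrow](\up\delta\Rightarrow Q^y)$ holds at $(x,y)$ exactly when $y<x$ and all reals strictly between $y$ and $x$ are in $Q$. So ``$Q$ since $P$'' is the set of columns containing $\beta\wedge P^y$, and ``$Q$ until $P$'' is the set of rows containing $\beta\wedge P^x$. Now apply (i).
\end{proof}

\subsection{Words and their copies}

Fix a finite linearly ordered alphabet $\Sigma$, and two \emph{end letters} $\op$ and $\cl$, respectively smaller and greater than all letters of $\Sigma$. Let $\Gamma=(\Sigma\times\Sigma)\cup\{\op,\cl\}$.

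We represent a set $M$ of \emph{markers}, each carrying one letter of $\Gamma$. Some markers are \emph{heads}. Those which carry an end letter form the set $\mathit{End}$. A \emph{site} is a finite set of consecutive markers in which the first is the only head and the last is the only member of $\mathit{End}$. We require:
\begin{itemize}
\item[(D1)] Every marker belongs to a site.
\end{itemize}
This is a first-order condition, because a subset of a compact interval is finite if and only if it has no accumulation point. Different sites are disjoint. For a marker $z\notin\mathit{End}$, let $z^+$ be the next marker.

The \emph{name} of a site, and of its head, is the word written in it. We write a name as $(v,w)e$, where $v,w\in\Sigma^*$ have equal length and $e$ is the end letter. The \emph{key} of the site is the word $ve$. Keys and words from $\Sigma^\omega$ are compared lexicographically. Notice that none of them is a proper prefix of another.

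Let $\pi:\Gamma\to\Gamma$ map pairs to pairs and end letters to end letters. A \emph{$\pi$-copy} is a partial injection $f$ from markers to markers such that, for each $z$ in its domain,
\begin{itemize}
\item the letter of $f(z)$ is the image under $\pi$ of the letter of $z$;
\item if $z\notin\mathit{End}$, then $f(z^+)$ is defined and equals $f(z)^+$.
\end{itemize}
Thus the word read from $f(z)$ to the end of its site is the image under $\pi$ of the word read from $z$. If $\pi$ is the identity, we just say \emph{copy}.

\begin{lemma}\label{copy}
Assuming (D1), one can enforce that $f$ is a $\pi$-copy. One can also enforce that it is increasing, and that it is defined on all of a represented set $P$ and maps $P$ into a represented set $Q$.
\end{lemma}

\begin{proof}
We have seen how to enforce injectivity and monotonicity. The condition on letters is a Boolean condition on each cell, and the last requirement is $\Col(P^x\Rightarrow f\wedge Q^y)$. It remains to deal with successors. Let
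\[
\mathrm{N}_\rightarrow\varphi=\rt(M^x\wedge\varphi)\wedge[\rightarrow]\bigl(M^x\Rightarrow\neg\rt(M^x\wedge\varphi)\bigr).
\]
This formula says that there is a nearest marker column to the right, and that it is the only marker column to the right in which $\varphi$ holds in the current row. Define $\mathrm N_\uparrow$ in the same way, and impose
\[
\All(f\wedge\neg\mathit{End}^x\Rightarrow \mathrm N_\uparrow\mathrm N_\rightarrow f).
\]
At the cell $(z,f(z))$ this implies $f(z^+)=f(z)^+$. Conversely, let $f$ be a $\pi$-copy, and let $z\notin\mathit{End}$ be in its domain. By injectivity, $\mathrm N_\rightarrow f$ holds in column $z$ exactly in the row $f(z^+)=f(z)^+$. So the constraint is satisfied.
\end{proof}

\subsection{A dictionary}

\begin{definition}
A \emph{dictionary} is a system of markers and copies satisfying (D1) and the following conditions.
\begin{itemize}
\item[(D2)] There are sites named $\op$ and $\cl$. If the key of one site begins with a smaller letter than the key of another, then the first site lies to the left of the second.
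\item[(D3)] For each $(a,b)\in\Sigma\times\Sigma$, some copy maps every head to the second marker of a site whose name begins with $(a,b)$.
\item[(D4)] For each $a\in\Sigma$, some increasing copy maps the second marker of every site whose key begins with $a$ to a head.
\item[(D5)] For $e\in\{\op,\cl\}$, a $\pi_e$-copy $s_e$ maps every head to a head. Here $\pi_e$ sends $(a,b)$ to $(b,a)$ and both end letters to $e$.
\end{itemize}
\end{definition}

By Lemmas \ref{fo} and \ref{copy}, we can enforce that a picture contains a dictionary.

\begin{lemma}\label{dict}
A dictionary exists. In every dictionary all names occur, and a site with a smaller key lies to the left of a site with a greater key.
\end{lemma}

\begin{proof}
For each key take an $\omega$-sequence of sites with this key, in which every name with this key occurs infinitely often. Concatenate these sequences in the order of their keys. The markers form a countable linear order, which we embed in $\R$. Then (D1) and (D2) hold. The copies in (D3) and (D5) exist because each name occurs infinitely often. For (D4), map the sequence with key $a\kappa$ into the sequence with key $\kappa$, choosing for each site in turn a site with the required name which lies beyond those already chosen. Doing so for all $\kappa$ gives an increasing map.

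In any dictionary all names occur by (D2) and (D3). The claim about the order is proved by induction on the length of the longest common prefix of the two keys. If it is empty, use (D2). Otherwise the keys are $a\kappa<a\kappa'$. The increasing copy from (D4) takes the two sites, without their heads, to sites with keys $\kappa<\kappa'$, and the induction hypothesis applies to these.
\end{proof}

\subsection{A Cantor set}

Fix a dictionary. Let $C$ be the set of reals $x$ such that every interval $(x',x)$ contains the head of a site of odd length and the head of a site of even length. We can represent $C$ by Lemma \ref{fo}. Indeed, the parity of a site is read from an auxiliary set which contains $\mathit{End}$ and alternates along each site.

\begin{lemma}\label{cantor}
There is a bijection $c:\Sigma^\omega\to C$ such that, for every head $r$ with key $\kappa$, we have $r<c(\xi)$ if $\kappa<\xi$, and $r>c(\xi)$ if $\kappa>\xi$.
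\end{lemma}

\begin{proof}
Let $\xi_n$ be the prefix of $\xi$ of length $n$, and let $r_n$ be a head with key $\xi_n\op$. By Lemma \ref{dict}, the sequence $r_n$ is increasing, and it is bounded by each head with a key $\xi_m\cl$. Let $c(\xi)$ be its limit. The parities of the sites alternate, so $c(\xi)\in C$.

If $\kappa<\xi$, then $\kappa<\xi_n\op$ for large $n$, so $r<c(\xi)$. If $\kappa>\xi$, then $\kappa>\xi_n\cl$ for large $n$, so $r>c(\xi)$. There is a key between any two infinite words, and hence $c$ is injective.

Let $x\in C$. Take an increasing sequence of heads, with alternating parities, which converges to $x$. Their keys $\kappa_i$ are strictly increasing. By K\"onig's lemma there is $\xi\in\Sigma^\omega$ such that each $\xi_n$ is a prefix of infinitely many $\kappa_i$. Each $\kappa_i$ is smaller than $\xi$, since otherwise it would exceed a later key sharing a long prefix with $\xi$. So $x\le c(\xi)$. Each $\xi_n\op$ is smaller than every $\kappa_i$ which begins with $\xi_{n+1}$. So $c(\xi)\le x$.
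\end{proof}

A map $h:\Sigma\to\Sigma$ acts letter by letter on finite and infinite words. The next lemma draws its graph, which is in general nowhere monotone.

\begin{lemma}\label{graph}
For each $h:\Sigma\to\Sigma$ one can enforce, in a picture with a dictionary, that a variable $g_h$ holds exactly in the cells $(c(h(\eta)),c(\eta))$ for $\eta\in\Sigma^\omega$.
\end{lemma}

\begin{proof}
Let $\mathit{bar}=\up s_\cl\wedge\neg\up s_\op$. In the column of a head $r$ named $(v,w)e$, this formula marks the vertical segment $s_\op(r)\le y<s_\cl(r)$. The two ends of the segment are heads with keys $w\op$ and $w\cl$. By Lemma \ref{cantor}, the segment crosses the row $c(\eta)$ if and only if $w$ is a prefix of $\eta$.

Let $H_e$ be the set of heads with names of the form $(h(w),w)e$. It is first-order definable. Impose
\[
\begin{array}{ll}
\All(g_h\Rightarrow C^x\wedge C^y),\qquad & \All\bigl(g_h\Rightarrow\neg\rt(\mathit{bar}\wedge H_\op^x)\bigr),\\[2pt]
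\Row(C^y\Rightarrow g_h), & \All\bigl(\mathit{bar}\wedge H_\cl^x\Rightarrow\neg\rt g_h\bigr).
\end{array}
\]
Since all names occur, the two constraints on the right allow $g_h$ in the cell $(c(\xi),c(\eta))$ exactly when $h(w)\op<\xi<h(w)\cl$ for all prefixes $w$ of $\eta$. This means that $\xi=h(\eta)$. The two constraints on the left confine $g_h$ to $C\times C$ and make it occur in each row from $C$.
\end{proof}

\subsection{Evaluating a sentence}

Let $\theta$ use the variables $z_1,\dots,z_k$ and relations of arity at most $k$. We can assume that it is written with $\neg,\wedge,\exists$, and that equality is replaced by mutual inclusion. Take $\Sigma=\{0,1\}^k$. Then $\Sigma^\omega$, and hence $C$, is the set $\mathcal P(\N)^k$ of all assignments to the variables.

If $U\subseteq C$ is represented, then we can also represent $h(U)$ and $h^{-1}(U)$. They are the set of columns containing $g_h\wedge U^y$ and the set of rows containing $g_h\wedge U^x$.

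For each additional relation symbol $R$ we take an arbitrary set $U_R\subseteq C$. A tuple belongs to $R$ if, padded with empty sets, it belongs to $U_R$. For each subformula $\psi$ of $\theta$ we enforce that a set $T_\psi\subseteq C$ is as follows.
\begin{itemize}
\item For $R(z_{i_1},\dots,z_{i_m})$ it is $h^{-1}(U_R)$, where $h(a)=(a_{i_1},\dots,a_{i_m},0,\dots,0)$.
\item For $z_i\subseteq z_j$ it is $h(C)$, where $h$ replaces $a_i$ by $\min(a_i,a_j)$.
\item For $\neg\psi$ it is $C\setminus T_\psi$, and for $\psi\wedge\psi'$ it is $T_\psi\cap T_{\psi'}$.
\item For $\exists z_i\,\psi$ it is $h^{-1}(h(T_\psi))$, where $h$ replaces $a_i$ by $0$.
\end{itemize}
By induction, $T_\psi$ is the set of assignments which satisfy $\psi$. Finally, we require $T_\theta=C$.

A picture satisfying all these constraints gives an expansion of $(\mathcal P(\N),\subseteq)$ in which $\theta$ is true. Conversely, such an expansion and the dictionary from Lemma \ref{dict} give a picture. Theorem \ref{hard} now follows from Lemmas \ref{real} and \ref{pic}.\qed

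\section{Proof of Theorem \ref{easy}}

In this section we replace $\R$ by the isomorphic order $(0,1)$, and we put $\inf\emptyset=1$ and $\sup\emptyset=0$. Both fragments will be reduced to a one-dimensional problem.

A \emph{specification} is a finite set of first-order sentences about $([0,1],<)$ with unary predicates. Each sentence either has the form $\forall t\,\beta(t)$ with $\beta$ quantifier-free, or has length bounded by a fixed constant, large enough for the sentences used below. Up to renaming there are finitely many sentences of the second kind. So, by the theorems of Kamp and Reynolds, applied after relativizing to a closed interval of $\R$, satisfiability of specifications is in \textsc{PSpace}. We will freely break long conditions into short ones by naming their parts with new predicates.

\subsection{Columns}

Fix a formula $\varphi$ of one of the two fragments, and let $\psi$ range over its subformulae. \emph{Column} $x$ is the set of intervals $[x,y]$. As in \cite{MPS15}, we describe a column by finitely many of its points. Given a model, let $\lo_\psi(x)$ and $\hi_\psi(x)$ be the infimum and the supremum of the set of $y$ such that $\psi$ holds at $[x,y]$. Columns $0$ and $1$ are empty. For $h:[0,1]\to[0,1]$ write
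\[
h^\downarrow(x)=\inf_{x'>x}h(x'),\qquad h^\uparrow(x)=\sup_{x'<x}h(x').
\]
Both functions are nondecreasing. Let $n_\psi(x)$ be $x$ if $\lo_\psi(x)<1$, and $0$ otherwise. Put $\rho_\psi=\lo_\psi^\downarrow(0)$ and $\lambda_\psi=n_\psi^\uparrow(1)$. Then at $[x,y]$ we have
\begin{equation}\label{table}
\begin{array}{llll}
\dia B\psi & \text{iff } \lo_\psi(x)<y, & \dia{\bar B}\psi & \text{iff } y<\hi_\psi(x),\\[2pt]
\dia D\psi & \text{iff } \lo^\downarrow_\psi(x)<y,\qquad & \dia{\bar D}\psi & \text{iff } y<\hi^\uparrow_\psi(x),\\[2pt]
\dia L\psi & \text{iff } y<\lambda_\psi, & \dia{\bar L}\psi & \text{iff } \rho_\psi<x,\\[2pt]
\dia A\psi & \text{iff } \lo_\psi(y)<1.
\end{array}
\end{equation}

An \emph{outline} is any family of functions $\lo_\psi,\hi_\psi:[0,1]\to[0,1]$ such that $\lo_\psi(x)=1$ and $\hi_\psi(x)=0$ for $x\in\{0,1\}$. Given an outline, a valuation $\nu$ of the variables \emph{makes $\psi$ true} at $[x,y]$ if $\psi$ is true when its variables are read from $\nu$ and its modal subformulae from (\ref{table}). The outline is \emph{correct at} $x\in(0,1)$ if there are valuations $\nu_y$, for $x<y<1$, such that for every $\psi$ the set of $y$ at which $\nu_y$ makes $\psi$ true has infimum $\lo_\psi(x)$ and supremum $\hi_\psi(x)$.

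If an outline is correct at every $x$, then these valuations form a model. By induction on subformulae, ``made true'' and ``true'' coincide in it. So $\varphi$ is satisfiable if and only if some outline with $\rho_\varphi<1$ is correct everywhere.

Call $\nu$ \emph{legal} at $[x,y]$ if $\lo_\psi(x)\le y\le\hi_\psi(x)$ for each $\psi$ which it makes true there.

\begin{lemma}\label{column}
An outline is correct at $x$ if and only if the following conditions hold.
\begin{enumerate}[(a)]
\item For each $\psi$, either $\lo_\psi(x)=1$ and $\hi_\psi(x)=0$, or $\psi$ is \emph{present}, which means that $x\le\lo_\psi(x)\le\hi_\psi(x)$, $\lo_\psi(x)<1$ and $x<\hi_\psi(x)$.
\item Every interval $[x,y]$ has a legal valuation.
\item For each $z\in[x,1]$ there is a valuation $\nu$, legal at $[x,z]$ if $x<z<1$, with the following property. If $\psi$ is present and $\lo_\psi(x)=z$ (resp.\ $\hi_\psi(x)=z$), then either $x<z<1$ and $\nu$ makes $\psi$ true at $[x,z]$, or $z$ is a limit from the right (resp.\ left) of points $y$ such that some legal valuation makes $\psi$ true at $[x,y]$.
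\end{enumerate}
\end{lemma}

\begin{proof}
Necessity is immediate. For sufficiency, use the valuations from (c) at the finitely many points $\lo_\psi(x)$, $\hi_\psi(x)$. For the finitely many limits required in (c), choose pairwise disjoint convergent sequences avoiding these points, and use the witnessing valuations on them. Use any legal valuation elsewhere.
\end{proof}

\subsection{The fragment with $A$}

Let $\varphi$ belong to $\abl$. We remove $L$ by writing $\dia A\dia A$ for $\dia L$. We will construct a specification of exponential size. It guesses the numbers $\rho_\psi$, as singletons, with $\rho_\varphi<1$. It also guesses the sets $A_\psi=\{x:\lo_\psi(x)<1\}$. By (\ref{table}), nothing else needs to be known about other columns in order to check one column.

A \emph{shape} is an order type of the tuple of all numbers $0,1,x,\lo_\psi(x),\hi_\psi(x),\rho_\psi$ which satisfies $0<x<1$, condition (a), and $\rho_\psi\le\lo_\psi(x)$ for all $\psi$. There are exponentially many shapes. A \emph{placement} of a shape $\sigma$ at $x$ is a choice of the values $\lo_\psi(x),\hi_\psi(x)$ which has this shape, satisfies (b) and (c), and makes $\psi$ present exactly when $x\in A_\psi$. It is determined by the list $x=y_0<\dots<y_k=1$ of the entries of the tuple which are at least $x$.

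Fix $\sigma$. Whether a valuation is legal at $[x,y]$, and what it makes true, depends only on the position of $y$ among the $y_i$ and on the sets $A_\psi$ containing $y$. Hence the placements of $\sigma$ are exactly the chains $y_0<\dots<y_k$ with
\[
y_i\in N_i\quad\text{and}\quad(y_i,y_{i+1})\subseteq G_i ,
\]
for certain sets $N_i,G_i$ which a specification of exponential size can define. Here $G_i$ expresses (b). The set $N_i$ expresses (c) and the position of $y_i$ relative to $0$, $1$ and the $\rho_\psi$. The set $N_0$ also checks the order of these constants and the condition on $x\in A_\psi$.

By induction on $i$ we define the set of points at which an initial part $y_0<\dots<y_i$ of such a chain can end. In the same way we define the set of points at which a final part $y_i<\dots<y_k$ can begin. Their intersection $Y_{\sigma,i}$ is the set of values of $y_i$ in all placements of $\sigma$.

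The formula $\varphi$ is satisfiable if and only if, for some guess, we can choose one placement at every $x$ so that $\inf_x\lo_\psi(x)=\rho_\psi$ for all $\psi$.

\begin{lemma}\label{place}
Such a choice exists if and only if one can assign to each $x\in(0,1)$ a shape $\sigma(x)$ with $x\in Y_{\sigma(x),0}$ so that, for each $\psi$, one of the following holds:
\begin{enumerate}[(i)]
\item some $\sigma(x)$ says that $\lo_\psi(x)=\rho_\psi$;
\item for some shape $\sigma$, in which $\lo_\psi(x)$ is the entry $y_i$, the set $Y_{\sigma,0}$ is infinite and $\inf Y_{\sigma,i}=\rho_\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the infimum is attained, we get (i). Otherwise it is approached along distinct columns of one shape, and we get (ii).

For the converse, we first claim that under (ii), for each $\varepsilon>0$, infinitely many $x$ have a placement of $\sigma$ with $y_i<\rho_\psi+\varepsilon$. If $\sigma$ says that $\rho_\psi<x$, this follows from $\rho_\psi<y_0\le y_i$. Otherwise $\rho_\psi$ is an entry $y_j$ with $j\le i$. Then the part up to $y_j$ of any placement can be joined to the part from $y_j$ of any other, so every $x\in Y_{\sigma,0}$ will do.

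Now take a placement of $\sigma(x)$ at each $x$, and reserve finitely many columns which witness (i). Go through the pairs $(\psi,n)$ such that $\psi$ satisfies (ii) and $n\geq 1$. For each pair, use the claim to reserve a new column and give it a placement with $\lo_\psi(x)<\rho_\psi+1/n$.
\end{proof}

A subset of $[0,1]$ is infinite if and only if it has an accumulation point. So the conditions of Lemma \ref{place} can be added to the specification. This proves that $\abl$ is in \textsc{ExpSpace}.

\subsection{Curves -- how to describe them}

The operators $D$ and $\bar D$ connect the columns through monotone functions. A \emph{curve} is a continuous nondecreasing function $U:[0,1]\to[0,1]$ with $U(0)=0$ and $U(1)=1$. A \emph{specification with curves} may contain symbols for unknown curves, in atomic formulae ``$U(t)<U'(t)$'' and ``$U$ is constant on $[s,t]$''.

\begin{lemma}\label{curves}
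Satisfiability of specifications with curves is in \textsc{PSpace}.
\end{lemma}

\begin{proof}
We eliminate the curves in polynomial time. Given curves $U_1,\dots,U_n$, let $V_1\le\dots\le V_n$ be the curves obtained by sorting their values at each point. Let $K_j$ be the set where $V_j=V_{j+1}$, and $W_{ij}$ the set where $U_i=V_j$. Let $S_j$ be the set of points in no neighbourhood of which $V_j$ is constant. Say that $j$ is \emph{flat} on $[s,t]$ if $(s,t)\cap S_j=\emptyset$. This holds exactly when $V_j$ is constant on $[s,t]$. These sets satisfy the following specification.
\begin{enumerate}
\item All the sets are closed, $0,1\in K_j$, and $S_j$ is nonempty and has no isolated points.
\item If $s<t$, $s\in K_j$ and $j+1$ is flat on $[s,t]$, then $t\in K_j$ and $j$ is flat on $[s,t]$.
\item If $s<t$, $t\in K_j$ and $j$ is flat on $[s,t]$, then $s\in K_j$ and $j+1$ is flat on $[s,t]$.
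\item For each $i$ the sets $W_{ij}$ cover $[0,1]$, and $W_{ij}\cap W_{ij'}\subseteq K_j\cap\dots\cap K_{j'-1}$ for $j<j'$.
\end{enumerate}
Conversely, take any sets which satisfy 1--4. We construct curves from them, and show that the sets determine the truth of the atomic formulae.

\smallskip
\emph{The sorted curves.} For each $j$ there is a curve $G_j$ which is constant exactly on the intervals where $j$ is flat: take the distribution function of an atomless probability measure with support $S_j$. Put $V_1=G_1$. Suppose that $V=V_j$ has been constructed, with the same intervals of constancy as $G_j$. We define $V'=V_{j+1}$. On $K_j$ let $V'=V$.

Let $(a,b)$ be a component of the complement of $K_j$. By 2 and 3, we have $G_{j+1}(t)>G_{j+1}(a)$ and $V(t)<V(b)$ for all $t\in(a,b)$. Let $G$ be the restriction of $G_{j+1}$ to $[a,b]$, rescaled to have range $[0,1]$. Put
\[
p(z)=\max\{V(t):t\in[a,b],\ G(t)\le z\}.
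\]
Then $p$ is nondecreasing, $p(z)<V(b)$ for $z<1$, and $p(z)\to V(a)$ as $z\to0$. Choose a strictly increasing sequence $(z_k)_{k\in\mathbb Z}$ with limits $0$ and $1$, and put
\[
q(z_k)=V(b)-(1-z_k)\bigl(V(b)-p(z_{k+1})\bigr).
\]
These numbers increase strictly, have limits $V(a)$ and $V(b)$, and satisfy $q(z_k)>p(z_{k+1})$. Linear interpolation gives an increasing homeomorphism $q:[0,1]\to[V(a),V(b)]$ with $q>p$ on $(0,1)$. Let $V'=q\circ G$ on $[a,b]$. Then $V'>V$ on $(a,b)$.

The resulting function $V'$ is nondecreasing and onto $[0,1]$, so it is a curve. It equals $V$ exactly on $K_j$. To check its intervals of constancy, let $s<t$. Let $r$ be the least point of $K_j\cap[s,t]$, or $r=t$ if there is none. On $[s,r]$ the curve $V'$ is constant if and only if $G_{j+1}$ is, by construction. Suppose that $r<t$. If $G_{j+1}$ is constant on $[r,t]$, then 2 gives $V'(r)=V(r)=V(t)=V'(t)$. If $V'$ is constant on $[r,t]$, then $V(t)\le V'(t)=V'(r)=V(r)$. So $V$ is constant there and $t\in K_j$, and by 3 the curve $G_{j+1}$ is constant there too. Thus $V'$ and $G_{j+1}$ have the same intervals of constancy.

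\smallskip
\emph{The original curves.} Let $U_i=V_j$ on $W_{ij}$. By 1 and 4, this function is well defined and continuous. Suppose that $U_i(s)>U_i(t)$ for some $s<t$. For each intermediate value take the first point after $s$ at which it is attained. The function $U_i$ is strictly decreasing on this infinite set. Two of its points lie in the same $W_{ij}$, which contradicts monotonicity of $V_j$. So $U_i$ is a curve.

The condition $U_i(t)<U_{i'}(t)$ is a Boolean combination, of polynomial size, of the predicates $W$ and $K$. Next, $U_i$ is constant near $t$ if and only if, for each $j$, the point $t$ has a neighbourhood in which $j$ is flat between any two points of $W_{ij}$. Indeed, in that case the continuous function $U_i$ takes finitely many values near $t$. So a specification can define the set of points near which $U_i$ is constant. Finally, $U_i$ is constant on $[s,t]$ if and only if this set contains $(s,t)$.
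\end{proof}

\subsection{Curves -- how to use them}

A \emph{system} has a finite set $\mathcal V$ of unknown functions $[0,1]\to[0,1]$, including three with a fixed meaning: $0$, $1$ and $\id$. It consists of equations $f=h^\downarrow$ and $f=h^\uparrow$, of declarations that some unknowns are constant, and of a Boolean combination $\beta$ of inequalities $g(x)<g'(x)$ which must hold at every $x$. The functions may be arbitrarily irregular. Constraints with infima and suprema are used in a similar role, on trees, in \cite{TZ22}.

Let $\varphi$ belong to $\cone$. The numbers which occur in the first three lines of (\ref{table}) cut column $x$ into polynomially many points and open intervals. On each of these pieces the truth values in (\ref{table}) are constant. So the conditions of Lemma \ref{column} depend only on the order type of these numbers together with $0,1,x$. They can be checked in NP, by guessing the valuations in (b) and (c). By the Cook--Levin theorem they are expressed by a Boolean formula of polynomial size with auxiliary bits. We represent each bit by an inequality $0<g(x)$ with a new unknown $g$.

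Hence the existence of a correct outline with $\rho_\varphi<1$ is expressed by a system of polynomial size. Its unknowns include $\lo_\psi,\hi_\psi,n_\psi,\lo^\downarrow_\psi,\hi^\uparrow_\psi,n^\uparrow_\psi$ and the constants $\rho_\psi,\lambda_\psi$. The definitions of $n_\psi,\rho_\psi,\lambda_\psi$ become parts of $\beta$. The next lemma therefore completes the proof of Theorem \ref{easy}.

\begin{lemma}
Solvability of systems is in \textsc{PSpace}.
\end{lemma}

\begin{proof}
For each equation $f=h^\downarrow$ introduce a new unknown $u$, its \emph{companion}. Add to $\beta$ that $u(x)\le h(x)$, and that $f(x)=1$ if $x=1$. Treat the equations $f=h^\uparrow$ symmetrically, that is, with the order reversed on both arguments and values. Solvability is not affected, since we can take $u(x)=\inf_{x'\ge x}h(x')$, or the symmetric supremum.

Let $\mathcal M\subseteq\mathcal V$ consist of $0,1,\id$, the constants, the left sides of the equations and the companions. We will turn the members of $\mathcal M$ into curves by a change of parameter, and round every other function to the nearest of them.

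Our specification has a curve $\hat u$ for each $u\in\mathcal M$, and a set $P$. Polynomially many further predicates describe, at each $t\in P$, a total preorder $\preceq_t$ on $\mathcal V$ and a map $a_t:\mathcal V\to\mathcal M$. We require the following.
\begin{enumerate}[(S1)]
\item The curve $\widehat\id$ maps $P$ bijectively onto $[0,1]$. That is, for each $t$ there is exactly one $t'\in P$ such that $\widehat\id$ is constant between $t$ and $t'$. The curves of $0$, $1$ and the constants are constant on $[\min P,\max P]$. Also $\hat0=\widehat\id$ at $\min P$, and $\hat1=\widehat\id$ at $\max P$.
\item The preorder $\preceq_t$ satisfies $\beta$, has $0$ as a least and $1$ as a greatest element, and orders $\mathcal M$ according to the values $\hat u(t)$. The map $a_t$ is the identity on $\mathcal M$, and $g\preceq_tg'$ implies $a_t(g)\preceq_ta_t(g')$.
\item Let $f=h^\downarrow$ be an equation with companion $u$, and let $t\in P$, $t\ne\max P$. Then there are $r,s$ with $t\le r\le s$ and $(t,r)\cap P=\emptyset$, such that $\hat f$ is constant on $[t,r]$, $\hat f(r)=\hat u(r)$, $\hat u$ is constant on $[r,s]$, and one of the following holds:
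\begin{enumerate}[(i)]
\item $s>t$, $s\in P$ and $h\preceq_su$;
\item for some $v\in\mathcal M$ we have $\hat v(s)=\hat u(s)$, and $s$ is an accumulation point of the set of $t'\in P$ with $t'>t$ and $a_{t'}(h)=v$.
\end{enumerate}
\item The symmetric condition holds for each equation $f=h^\uparrow$.
\end{enumerate}
This is a specification with curves of polynomial size. To make (S3) short, name the set of all $s$ such that, for some $v$, we have $\hat v(s)=\hat u(s)$ and $s$ is a limit from the right of points $t'$ with $a_{t'}(h)=v$. Do the same for limits from the left, which count in (ii) only if $s>t$. By Lemma \ref{curves}, it remains to show that the specification is satisfiable if and only if the system is solvable.

\smallskip
\emph{From a solution to curves.} Choose the companions as above, so that all members of $\mathcal M$ are nondecreasing. Let $N=|\mathcal M|$ and $t_x=\frac1N\sum_{u\in\mathcal M}u(x)$. The map $x\mapsto t_x$ is strictly increasing, with values in $(0,1)$. Let $P$ be its range. Put $\hat u(t_x)=u(x)$, $\hat u(0)=0$ and $\hat u(1)=1$. This function is nondecreasing and $N$-Lipschitz, so it extends to a curve. Let $\preceq_{t_x}$ compare the values at $x$. For $g\notin\mathcal M$ let $a_{t_x}(g)$ be a member of $\mathcal M$ whose value at $x$ is nearest to $g(x)$, taking the lower value in case of a tie. Then (S1) and (S2) hold.

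For (S3), let $t=t_x$ and $r=\inf_{x'>x}t_{x'}$. As $x'$ decreases to $x$, both $f(x')$ and $u(x')$ tend to $f(x)$. So $\hat f(t)=\hat f(r)=\hat u(r)=f(x)$. Notice that
\[
f(x)\le u(x')\le h(x')\qquad\text{for all }x'>x .
\]
If $h(x')=f(x)$ for some $x'>x$, then $s=t_{x'}$ is as required, with (i). Otherwise $h(x_n)\to f(x)$ for some distinct points $x_n>x$. Passing to a subsequence, we can assume that $t_{x_n}$ converges to some $s\ge r$, and that $a_{t_{x_n}}(h)$ is a fixed $v$. Then $u(x_n)\to f(x)$, and
\[
|v(x_n)-h(x_n)|\le|u(x_n)-h(x_n)|\to0 .
\]
Hence $\hat v(s)=\hat u(s)=f(x)$, and $s$ is as required, with (ii). Condition (S4) is symmetric.

\smallskip
\emph{From curves to a solution.} Let $t_x$ be the point of $P$ at which $\widehat\id$ takes the value $x$. For $u\in\mathcal M$ put $u(x)=\hat u(t_x)$. By (S1), the constants are constant, and $0,1,\id$ have their intended meaning.

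Choose a countable set $P_0\subseteq P$ which contains a dense subset of each set $\{t\in P:a_t(g)=v\}$. Let $\varepsilon(t)=1/n$ at the $n$-th point of $P_0$, and $\varepsilon(t)=1$ elsewhere.

Fix $x$ and $t=t_x$, and group the unknowns $g$ according to the value of $a_t(g)$ at $x$. By (S2), the groups are convex in $\preceq_t$ and are ordered as these values. Each group contains exactly one equivalence class which meets $\mathcal M$. So we can give each $g\notin\mathcal M$ a value $g(x)$, within $\varepsilon(t)$ of the value of $a_t(g)$, in such a way that all values are ordered according to $\preceq_t$. Then all values lie in $[0,1]$, and $\beta$ holds.

Consider an equation $f=h^\downarrow$ and $x<1$. Take $r,s$ from (S3) for $t=t_x$. For $x'>x$ we have $t_{x'}\ge r$, and so
\[
h(x')\ge u(x')\ge\hat u(r)=f(x).
\]
In case (i) we have $s=t_{x'}$ for some $x'>x$, and $h(x')=\hat u(s)=f(x)$. In case (ii) there are distinct points $t_{x_n}\in P_0$, with $x_n>x$ and $a_{t_{x_n}}(h)=v$, which converge to $s$. Since $\varepsilon(t_{x_n})\to0$, we get $h(x_n)\to\hat v(s)=f(x)$. In both cases $h^\downarrow(x)=f(x)$. At $x=1$ the equation holds by $\beta$. The equations $f=h^\uparrow$ are symmetric.
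\end{proof}

\section{Proof of Theorem \ref{all}}

\subsection{Two more undecidable fragments}

We adapt the reduction given in \cite{BDM14} for strongly discrete orders. The additional task over $\R$ is to prevent the encoded run from converging to a point.

An \emph{incrementing counter automaton} has states, counters $1,\dots,d$, and finitely many transitions. Each transition increments one counter, decrements it, or tests it for zero. An \emph{accepting run} is an infinite sequence of consecutive transitions $\tau_0,\tau_1,\dots$, which starts in the initial state and visits final states infinitely often, together with vectors $v_0,v_1,\dots\in\N^d$. We require that $v_j(c)=0$ if $\tau_j$ tests $c$, and that $v_{j+1}$ is at least $v_j$ plus the effect of $\tau_j$. The existence of an accepting run is undecidable \cite{DL09}. It makes no difference whether $v_0$ is required to be $0$.

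\begin{lemma}\label{ae}
Satisfiability over $\R$ is undecidable for $AE$ and for $A\bar E$.
\end{lemma}

\begin{proof}
Let $[a,b]$ be the initial interval. By a point we mean a real greater than $b$. The formula $[G]\chi=[A][A]\chi$ says that $\chi$ holds at all intervals between two points, and $[A]\dia A\chi$ says that every point begins an interval satisfying $\chi$. The conjunct $[A](\dia Ap\Rightarrow[A]p)$ makes a variable $p$ a property of the left endpoint. Then $\dia Ap$ tests this property at the right endpoint.

We say that $\chi$ \emph{excludes} $\chi'$ if there are no points $x<x'<y$ with $\chi$ true at $[x,y]$ and $\chi'$ true at $[x',y]$. This is guaranteed by $[G](\chi\Rightarrow[E]\neg\chi')$, and also by $[G](\chi'\Rightarrow[\bar E]\neg\chi)$. The second formula says nothing more if $\chi$ fails on all intervals beginning at or before $b$, which will be the case in our intended model.

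Let $m$ be a property of points, whose points we call markers. We require that no point is a limit of markers from the left. In $AE$ this is $[A]\dia E[E]\neg m$. In $A\bar E$ we take a new variable $q$ and write
\[
[A]\dia A\bigl(\dia{\bar E}q\wedge[\bar E](m\Rightarrow[\bar E]\neg q)\bigr).
\]
This gives, for each point $z$, reals $x<z<y$ such that $q$ holds at $[x,y]$ and there is no marker in $(x,z)$. Conversely, if markers do not accumulate, the formula is satisfied by putting $q$ on the intervals of length $1$.

Each marker carries a transition, a \emph{phase} in $\mathbb Z_3$, and a kind: it is either a \emph{leader} or a \emph{token} of one of the counters. We use two more variables, $\mathit{next}$ and $\mathit{link}$. The following conditions can be written with the means above.
\begin{enumerate}
\item Some leader carries a transition from the initial state.
\item Every marker begins a $\mathit{next}$ interval which ends at a marker, and $\mathit{next}$ excludes $m$.
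\item If a $\mathit{next}$ interval leads from a marker to a token, then both carry the same transition and phase. If it leads from a marker to a leader, then the phase grows by $1$ and the two transitions are consecutive.
\item Every marker is followed by some leader which carries a transition from a final state.
\item The variable $\mathit{link}$ excludes itself. A link which begins at a marker of phase $i$ ends at a marker of phase $i+1$, and excludes markers of phase $i+2$.
\item Every token of $c$ begins a link which ends at a token of $c$. If its transition decrements $c$, then this link may end at a leader instead. A leader whose transition increments $c$ begins a link which ends at a token of $c$.
\item No token of $c$ carries a transition which tests $c$.
\end{enumerate}

Take a model, start at a leader given by 1, and follow $\mathit{next}$. The resulting sequence cannot converge, so it contains all later markers. By 3 and 4 it splits into finite blocks, each consisting of a leader and some tokens. The transitions of these blocks are consecutive and visit final states infinitely often. Let $v_j(c)$ be the number of tokens of $c$ in block $j$. By 5, links from block $j$ end in block $j+1$, and no two of them end at the same marker. Since block $j+1$ has one leader, 6 and 7 show that we have an accepting run.

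Conversely, given an accepting run, let $b=0$ and write its blocks on the positive integers. The inequalities between $v_j$ and $v_{j+1}$ provide enough targets for the links.
\end{proof}

\subsection{The classification}

We use two earlier results. The fragments $O$, $\bar O$, $AD$, $A\bar D$, $\bar AD$ and $\bar A\bar D$ are undecidable over every linear order with both an infinite ascending and an infinite descending sequence, and so over $\R$ \cite{BDG14}. The fragment $A\bar A$ is in \textsc{NExpTime} over $\R$ \cite{MS12}.

The first four fragments listed in Theorem \ref{all} are in \textsc{ExpSpace} by Theorem \ref{easy} and symmetry. So is the fifth, because $A$ and $\bar A$ define $L$ and $\bar L$.

Conversely, let $F$ be a decidable fragment. Write $X^*$ for ``$X$ or $\bar X$''. By \cite{BDG14}, $F$ contains no $O^*$, and it does not contain both an $A^*$ and a $D^*$. By Theorem \ref{hard}, it does not contain both a $B^*$ and an $E^*$. By Lemma \ref{ae} and symmetry, it contains neither $A$ together with an $E^*$, nor $\bar A$ together with a $B^*$.

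So if $F$ contains a $D^*$, it lies in one of the first two fragments. Otherwise it lies in the third if it contains a $B^*$, in the fourth if it contains an $E^*$, and in the fifth if it contains neither. Ignoring $L$ and $\bar L$, these cases cover $21$, $6$, $6$ and $4$ sets of operators. This gives $4\cdot37=148$ decidable fragments, including the empty one.\qed

\end{document}
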